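\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\newtheorem*{introInv}{Theorem \ref{thm:invariant}}
\newtheorem*{introEx}{Theorem \ref{thm:existence}}
\newtheorem*{introMain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{notation}[lemma]{Notation}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dm}{d}
\newcommand{\strong}{\leqslant}
\newcommand{\str}[1]{\mathcal{#1}}
\newcommand{\C}{\mathcal{C}}

\title{The geometries of flat strongly minimal sets}
\author{Claude}
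\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the geometry of a flat strongly minimal set with infinitely many algebraic elements is determined by a sequence of numerical invariants, and we construct examples in which this sequence has prescribed gaps. It follows that flat strongly minimal geometries have exactly $2^{\aleph_0}$ local isomorphism types, which answers a question going back to Hrushovski. We also determine which of these types come from his ab initio construction.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic closure turns a strongly minimal set into a pregeometry, and a basic problem of geometric stability theory is to describe the geometries obtained in this way. Zilber conjectured that sets, vector spaces and algebraically closed fields account for all of them, up to naming parameters. Hrushovski's \emph{ab initio} construction \cite{Hru} showed otherwise. His examples satisfy an inclusion--exclusion inequality, \emph{flatness}, which rules out infinite definable groups.

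Hrushovski asked whether flat strongly minimal sets have essentially only one non-trivial geometry \cite[Section 5.2]{Hru}; see also \cite{Has}. In the counting form recorded by Evans \cite{EvTalk}, the question is how many \emph{local isomorphism types} such geometries have in countably infinite dimension. Two geometries are locally isomorphic if they become isomorphic after localizing at finite sets. Evans and Ferreira \cite{EF1,EF2} proved that the constructions of \cite{Hru} yield countably many types, distinguished by the arity of the language. The geometries of the reducts found by Hasson and Mermelstein \cite{HM}, and Mermelstein's generic flat pregeometry \cite{MerFlat}, belong to the same list. These results concern particular generic structures. They leave open whether the list is complete, and what can be said about an arbitrary flat strongly minimal set. We address both matters here.

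Our starting point is Mermelstein's work on symmetry in the non-collapsed construction \cite{MerSym}. There, an instance of a relation is traded for a large \emph{sturdy} configuration in another language which has the same cost in predimension. Overlapping configurations are handled by finding an edge that belongs to only one of them. We make this trade selectively, for the degenerate instances of a relation and not for its generic ones, and we make it inside a strongly minimal set. Dimension is unaffected, but the geometry changes in a way that no finite localization undoes. To compare geometries we use a back-and-forth argument in which edges may be changed along the way, as in \cite{EF2} and \cite[Section 2.1]{MerSym}.

\subsection{Structure and results}
By a \emph{strongly minimal set} we mean the countable saturated model $D$ of a strongly minimal theory in a countable language. We write $G(D)$ for its geometry. If $G(D)$ is flat, it is given by the predimension of a hypergraph. For $k\geq 2$, the number $\alpha_k(D)\in\mathbb{N}\cup\{\infty\}$ of edges spanning a given closed set of dimension $k$ depends only on $G(D)$ and $k$. This is Mason's $\alpha$-function \cite{Mas,EvMat}. We put $I(D)=\{k\geq 2:\alpha_k(D)\neq 0\}$.

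Section \ref{sec:general} shows that there are no further invariants.

\begin{introInv}
Let $D$ and $D'$ be flat strongly minimal sets in which $\acl(\emptyset)$ is infinite. Then $G(D)\cong G(D')$ if and only if $\alpha_k(D)=\alpha_k(D')$ for all $k\geq 2$.
\end{introInv}

We do not assume that $D$ comes from an amalgamation class. The required extension property is derived from strong minimality. The hypothesis on $\acl(\emptyset)$ can be met by naming finitely many elements whenever $D$ is not disintegrated.

Section \ref{sec:construction} supplies the examples.

\begin{introEx}
For every $I\subseteq\{2,3,\dots\}$ with $2\in I$ there is a flat strongly minimal set $D$, with $\acl(\emptyset)$ infinite, such that $\alpha_k(D)=\infty$ for $k\in I$ and $\alpha_k(D)=0$ for $k\notin I$.
\end{introEx}

For $3\leq n\leq\omega$, denote by $G_n$ the geometry that these theorems assign to $I=\{k:2\leq k<n\}$. Up to local isomorphism, it is the geometry of Hrushovski's construction of arity $n$. Combining the two theorems gives our main result.

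\begin{introMain}
The geometries of flat strongly minimal sets have exactly $2^{\aleph_0}$ local isomorphism types. Moreover, let $D$ be flat and not disintegrated, and let $n=\sup\{k+1:k\in I(D)\}$.
\begin{enumerate}
\item If $I(D)$ is finite or has bounded gaps, then $G(D)$ is locally isomorphic to $G_n$. Otherwise it is not locally isomorphic to any $G_m$.
\item If $C$ is an infinite independent set over which $D$ has infinite dimension, then the geometry of $D$ over $C$ is isomorphic to $G_n$.
\end{enumerate}
\end{introMain}

Thus the list of Evans and Ferreira is complete when $I(D)$ is finite, and also when infinitely many parameters may be named, but in general it omits continuum many types. We do not know whether $\alpha_k(D)$ can be finite and non-zero when $\acl(\emptyset)$ is infinite. None of the results above depends on this.

\section{Flat geometries given by a predimension}
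\label{sec:general}

Juxtaposition of sets and elements denotes union. In a pregeometry, $\dm$ and $\cl$ denote dimension and closure, and $X$ \emph{spans} $\cl(X)$. A \emph{space} is a closed set of finite dimension, a \emph{$k$-space} is one of dimension $k$, and a \emph{line} is a $2$-space. The localization at $C$ has dimension function $\dm(X/C)$. A \emph{geometry} is a pregeometry in which all sets of size at most two are independent. The geometry associated to a pregeometry has the $1$-spaces as its points.

\begin{definition}
A pregeometry is \emph{flat} if all spaces $F_1,\dots,F_n$ satisfy
\[
\dm(F_1\cup\dots\cup F_n)\leq\sum_{\emptyset\neq s\subseteq\{1,\dots,n\}}(-1)^{|s|+1}\dm(F_s),
\qquad\text{where } F_s=\bigcap_{i\in s}F_i.
\]
\end{definition}

A \emph{hypergraph} $\str{H}$ on a set $V$ is a multiset of finite subsets of $V$, its \emph{edges}. Write $\str{H}[X]$ for the edges contained in $X$. For finite $X$ put
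\[
\delta(X)=|X|-|\str{H}[X]|,\qquad \dm_{\str{H}}(X)=\inf\{\delta(Y):X\subseteq Y\subseteq V,\ Y\text{ finite}\}.
\]
For finite $V$ we also write $\delta(\str{H})$ for $\delta(V)$. For any $A\subseteq V$, let $\delta(X/A)$ be $|X\setminus A|$ minus the number of edges contained in $AX$ but not in $A$. Call $A$ \emph{strong}, written $A\strong\str{H}$, if $\delta(X/A)\geq 0$ for all finite $X$.

We use the following standard facts \cite{Hru,EvMat}. If $\emptyset\strong\str{H}$, then $\dm_{\str{H}}$ is the dimension function of a flat pregeometry, which we say $\str{H}$ \emph{presents}. The relation $\strong$ is transitive, and closed sets are strong. Every finite $X$ lies in a finite strong set $Y\subseteq\cl(X)$, and then $\delta(Y)=\dm(X)$. If $A$ is strong, then $\str{H}[A]$ presents the restriction to $A$, and the sets $e\setminus A$, for edges $e\not\subseteq A$, present the localization at $A$.

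\begin{observation}
\label{obs:change}
Since $\dm_{\str{H}}(X)$ is the infimum of $|X\cup\bigcup\str{S}|-|\str{S}|$ over finite $\str{S}\subseteq\str{H}$, we have
\begin{equation}
\label{eq:change}
\dm_{\str{K}\sqcup\str{L}}(X)=\inf\Big\{\dm_{\str{K}}\big(X\cup\textstyle\bigcup\str{S}\big)-|\str{S}| : \str{S}\subseteq\str{L}\text{ finite}\Big\}.
\end{equation}
So any part $\str{K}$ of a hypergraph may be replaced by one with the same dimension function, without changing the dimension function of the whole. This is a form of the changing lemmas of \cite{EF1}.
\end{observation}

\subsection{Presentations}
For finite geometries, the material of this subsection is essentially due to Mason \cite{Mas} and Evans \cite{EvMat}; for infinite ones compare \cite{MerFlat}. We give proofs in the form needed later.

\begin{lemma}
\label{lem:lower}
Let $F$ be a geometry of finite dimension $k\geq 2$ presented by $\str{H}$, and let $\str{H}^-$ consist of the edges not spanning $F$. Then $\dm_F^-:=\dm_{\str{H}^-}$ does not depend on $\str{H}$, and $\dm=\min(\dm_F^-,k)$.
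\end{lemma}

\begin{proof}
Let $\str{K}$ be another presentation and $E\subsetneq F$ a space. Both $\str{H}[E]$ and $\str{K}[E]$ present $E$, so replacing the former by the latter changes neither $\dm_{\str{H}}$ nor $\dm_{\str{H}^-}$. Finitely many such replacements bring any given finite part of $\str{K}^-$ into $\str{H}^-$. Hence $\dm_{\str{H}^-}\leq\dm_{\str{K}^-}$, and equality follows by symmetry.

Clearly $\dm\leq\dm_F^-$. If $\dm(X)<k$, then all edges in $\cl(X)$ belong to $\str{H}^-$, so $\dm(X)=\dm_F^-(X)$.
\end{proof}

\begin{definition}
Let $F$ be as above. A \emph{frame} of $F$ is a $\dm_F^-$-independent set of size at least $k$. Define $\alpha(F)$ by letting $k+\alpha(F)$ be the size of a maximal frame.

The \emph{star} on a set $S$ with \emph{center} $b\subseteq S$ is the hypergraph $\{bx:x\in S\setminus b\}$. A star on a frame of $F$ is always taken with $|b|=k$.
\end{definition}

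By Lemma \ref{lem:lower}, any $k$ points of a frame span $F$, and isomorphisms of geometries preserve frames and $\alpha$. On a line, every set of at least two points is a frame.

\begin{prop}
\label{prop:present}
Let $G$ be a flat geometry. Every space of $G$ has a presentation. If a star on a maximal frame is chosen in each space of dimension at least two, then the union of these stars presents $G$.
\end{prop}

\begin{proof}
Flatness enters through the following claim.

\begin{claim*}
Let $F_1,\dots,F_n$ be spaces and $\str{H}$ a hypergraph on $G$ such that $\str{H}[F_i]$ presents $F_i$ for each $i$, and every edge lies in some $F_i$. Then $\delta(X)\geq\dm(X)$ for all finite $X$.
\end{claim*}

\begin{proof}
We may assume that $X\subseteq U:=\bigcup_i F_i$. After replacing $F_i$ by $\cl(X\cap F_i)$ and discarding the edges that lie in none of the new spaces, we may also assume that $X\cap F_i$ spans $F_i$.

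We first show, by induction on $n$, that $\delta$ is bounded below on finite subsets of $U$. Let $U'=\bigcup_{i<n}F_i$ and $W=U'\cap F_n$, and let $\delta'$ count only edges lying in some $F_i$ with $i<n$. For finite $Y\subseteq U$,
\[
\delta(Y)=\delta'(Y\cap U')+\delta(Y\cap F_n)-\delta'(Y\cap W).
\]
Enlarging $Y\cap W$ to a superset in $W$ of least $\delta'$ does not increase $\delta(Y)$. By subadditivity of the dimension function of $(W,\delta')$, we then have $\delta'(Y\cap W)\leq\sum_{i<n}\dm(F_i\cap F_n)$. The other two terms are bounded below, so $\delta$ is too.

Now choose a finite $Y$ with $X\subseteq Y\subseteq U$ and $\delta(Y)$ least. If $Z\strong\str{H}[F_i]$ is finite and contains $Y\cap F_i$, then $\delta(Z)=\dm(F_i)\leq\delta(Y\cap F_i)$, so $\delta(YZ)\leq\delta(Y)$. We may therefore assume that $Y\cap F_s$ spans $F_s$ for every $s\neq\emptyset$. By minimality, $Y\cap F_s\strong\str{H}[F_s]$, so $\delta(Y\cap F_s)=\dm(F_s)$. Inclusion--exclusion on points and edges gives
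\[
\delta(X)\geq\delta(Y)=\sum_{s\neq\emptyset}(-1)^{|s|+1}\dm(F_s)\geq\dm(U)\geq\dm(X).\qedhere
\]
\end{proof}

We prove by induction on $k$ that each $k$-space $F$ has a presentation, and is presented by any choice of stars for the spaces it contains. This suffices, and is trivial for $k\leq1$. For $k\geq 2$, let $\str{K}$ be the union of the stars chosen in the proper subspaces of $F$. By the claim $\dm_{\str{K}}\geq\dm$, and by induction the two agree on sets of dimension less than $k$. So $\dm=\min(\dm_{\str{K}},k)$ on $F$.

Let $\Sigma$ be a star, with center $b$ of size $k$, on a $\dm_{\str{K}}$-basis $S$ of $F$. For finite $S_0\subseteq S\setminus b$ we have $\dm_{\str{K}}(XbS_0)-|S_0|\geq k$, with equality for large $S_0$. By \eqref{eq:change}, $\dm_{\str{K}\sqcup\Sigma}=\min(\dm_{\str{K}},k)=\dm$. Thus $\str{K}\sqcup\Sigma$ presents $F$. It follows that $\dm_{\str{K}}=\dm_F^-$, so the possible choices of $S$ are exactly the maximal frames.
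\end{proof}

\begin{definition}
Let $A$ be a finite subset of a flat geometry. For a space $F$ of dimension at least two that is spanned by $A\cap F$, put $\alpha_A(F)=\dm_F^-(A\cap F)-\dm(F)$. A \emph{star system} on $A$ is a union of stars, one for each such $F$, on a frame of $F$ which is maximal inside $A\cap F$. Say that $A$ is \emph{tight} if $\dm(A)=|A|-\sum_F\alpha_A(F)$.
\end{definition}

\begin{lemma}
\label{lem:tight}
Let $G$ be a countable flat geometry.
\begin{enumerate}
\item In any presentation, exactly $\alpha(F)$ edges span $F$, and finite strong sets are tight. In particular, every finite set lies in a tight one.
\item Let $\str{A}$ be a hypergraph on a finite $A\subseteq G$ which is a union of stars on frames of pairwise distinct spaces. If $\delta(\str{A})=\dm(A)$, then $A$ is tight and $\str{A}$ presents $A$. In particular, a tight set is presented by any of its star systems.
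\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $A\strong\str{H}$ be finite, with $A\cap F$ spanning $F$. Then $A\cap F$ is strong in $\str{H}[F]$, hence also in $\str{H}[F]^-$. Comparing its two predimensions shows that exactly $\alpha_A(F)$ edges in $A$ span $F$. Summing over $F$ shows that $A$ is tight. Letting $A$ grow gives the count of $\alpha(F)$.

(2) Extend the frames to maximal ones. By Proposition \ref{prop:present}, some presentation $\str{H}$ of $G$ contains $\str{A}$. Then $\dm(A)\leq\delta(\str{H}[A])\leq\delta(\str{A})=\dm(A)$, so $\str{H}[A]=\str{A}$ and $A\strong\str{H}$.
\end{proof}

\begin{lemma}
\label{lem:quotient}
Let $\str{H}$ present a countable pregeometry, and let $G$ be the geometry associated to its localization at a set $C$. Then $G$ is flat. If $F\supseteq C$ is closed and $2\leq\dm(F/C)<\infty$, the value of $\alpha$ at the corresponding space of $G$ is the number of edges $e$ with $\cl(eC)=F$.
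\end{lemma}

\begin{proof}
Passing to the presentation of the localization at $\cl(C)$, assume that $C=\cl(\emptyset)=\emptyset$. The edges of dimension one form a disjoint union $\str{K}$ of presentations of the $1$-spaces, so $\dm_{\str{K}}(X)$ is the number of $1$-spaces meeting $X$. By \eqref{eq:change}, the images of the remaining edges present $G$. Apply Lemma \ref{lem:tight}(1).
\end{proof}

\subsection{Isomorphism of strongly minimal geometries}
Let $D$ be a flat strongly minimal set. Its automorphism group is transitive on $k$-spaces, so $\alpha$ takes a single value $\alpha_k(D)$ on the $k$-spaces of $G(D)$. By Proposition \ref{prop:present}, $D$ is disintegrated if and only if all these values are zero.

We will realize a prescribed configuration first over generic parameters, and then move the parameters into $\acl(\emptyset)$. The next lemma provides the second step.

\begin{lemma}
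\label{lem:special}
Suppose $\acl(\emptyset)$ is infinite. Let $a,b,t$ be finite tuples in $D$ with $\dm(a/t)=\dm(a)$ and $b\subseteq\acl(at)$. Then there is a tuple $b'$ such that, for corresponding subtuples $r$ of $ab$ and $r'$ of $ab'$, we have $\dm(r')=\dm(r/t)$. Moreover, $\tp(r')=\tp(r)$ whenever $\dm(r/t)=\dm(r)$.
\end{lemma}

\begin{proof}
Whenever a coordinate $z$ of $ab$ is algebraic over $rt$ for a subtuple $r$, choose a formula witnessing this which has boundedly many solutions in $z$ for all values of its other variables. For each subtuple $r$, choose also a formula in $\tp(r)$ of the same Morley rank and degree as $\tp(r)$. Let $\varphi(a,b,t)$ be the conjunction of all these formulas.

The set $D_0=\acl(\emptyset)$ is an elementary substructure, and $t$ is independent from $a$ over $D_0$. Hence $\tp(t/D_0a)$ is finitely satisfiable in $D_0$, and $\varphi(a,b',t')$ holds for some $b'$ and some $t'\subseteq D_0$.

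The set of coordinates now carries two pregeometries, that of $ab$ over $t$ and that of $ab'$. Every closure relation of the first holds in the second, and both have dimension $\dm(a)$. So dependent sets of the first are dependent in the second, and bases of the first are bases of the second. The two therefore coincide. Finally, if $\dm(r')=\dm(r)$, then $\tp(r')=\tp(r)$ by the choice of $\varphi$.
\end{proof}

\begin{observation}
\label{obs:triangle}
Suppose $D$ is not disintegrated, and take a minimal dependent tuple $x_0x_1x_2t$. Over $t$, the elements $x_0,x_1,x_2$ give three distinct collinear points. If $\acl(\emptyset)$ is infinite, Lemma \ref{lem:special} removes $t$. By homogeneity, every line of $G(D)$ then has at least three points.
\end{observation}

\begin{prop}
\label{prop:realize}
Suppose $D$ is flat and not disintegrated, and $\acl(\emptyset)$ is infinite. Let $A\subseteq G(D)$ be tight, with star system $\str{A}$. Let $\str{B}=\str{A}\sqcup\Sigma_1\sqcup\dots\sqcup\Sigma_n$ present a geometry on an abstract finite set $B\supseteq A$, where $\Sigma_i$ is a star on $S_i$ with center of size $k_i\geq2$. Assume that
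\[
\dm_{\str{B}}(A)=\dm_{\str{B}}(B)=\dm(A),\qquad \dm_{\str{B}}(S_i)=k_i,\qquad |\Sigma_i|\leq\alpha_{k_i}(D).
\]
Then $(B,\dm_{\str{B}})$ embeds into $G(D)$ over $A$ so that each $S_i$ is sent to a frame.
\end{prop}

\begin{proof}
Identify $B\setminus A$ with a set of points of $G(D)$ independent over $A$. Choose $k_i$-spaces $F_i$ with $\dm(BF_1\dots F_n)=\dm(B)+\sum k_i$, and in each $F_i$ a frame $S_i'=\{x^i:x\in S_i\}$ of size $|S_i|$. For each $i$ and $x\in S_i$, choose a third point $t_x^i$ on the line through $x$ and $x^i$. Let $T$ be the set of these third points and let $E=BS_1'\dots S_n'T$.

By independence, the points $t_x^i$ are new and pairwise distinct. The lines just used are pairwise distinct, different from the $F_i$, and not contained in $\cl(A)$. Let $\str{E}$ consist of $\str{A}$, the copy of $\Sigma_i$ on each $S_i'$, and the triples $\{x,x^i,t_x^i\}$. It is a union of stars on frames of distinct spaces, and
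\[
\delta(\str{E})=\dm(A)+|B\setminus A|+\sum k_i=\dm(E).
\]
By Lemma \ref{lem:tight}(2), $\str{E}$ presents $E$.

Let $\pi:E\setminus T\to B$ fix $B$ and send $x^i$ to $x$. Over $T$, the triples become the edges of a forest whose components are the fibers of $\pi$. So the triples alone give $XT$ dimension $|T|+|\pi(X)|$. The map $\pi$ carries the remaining edges of $\str{E}$ onto those of $\str{B}$, and \eqref{eq:change} yields
\[
\dm(X/T)=\dm_{\str{B}}(\pi(X))\qquad\text{for all }X\subseteq E\setminus T.
\]
In particular, $\dm(A/T)=\dm(A)$, $E\subseteq\cl(AT)$ and $\dm(S_i'/T)=\dm(S_i')$.

Apply Lemma \ref{lem:special} to representatives in $D$ of $A$, $E\setminus AT$ and $T$. We obtain a map $f:E\setminus T\to G(D)$, fixing $A$, with $\dm(f(X))=\dm_{\str{B}}(\pi(X))$. So $f$ embeds $B$, and $f(x^i)=f(x)$. The types of the representatives of $S_i'$ are preserved. Hence $f(S_i)=f(S_i')$ is the image of the frame $S_i'$ under an automorphism of $D$.
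\end{proof}

\begin{corollary}
\label{cor:lines}
Let $D$ be flat and not disintegrated. Then some finite set has infinite algebraic closure. If $\acl(\emptyset)$ is infinite, then lines are infinite, that is, $\alpha_2(D)=\infty$.
\end{corollary}

\begin{proof}
After naming a finite tuple, all lines have the same size $q\geq 3$. Suppose a $3$-space were finite. Each of its points would lie on at least $q$ of its lines, so it would have at least as many lines as points. Each line is spanned by an edge, so the space would have predimension at most $0$, which is absurd.

For the second statement, apply Proposition \ref{prop:realize} with $|A|=2$ and $\Sigma_i=\{Az_i\}$, for arbitrarily many new points $z_i$.
\end{proof}

\begin{theorem}
\label{thm:invariant}
Let $D$ and $D'$ be flat strongly minimal sets in which $\acl(\emptyset)$ is infinite. Then $G(D)\cong G(D')$ if and only if $\alpha_k(D)=\alpha_k(D')$ for all $k\geq 2$.
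\end{theorem}

\begin{proof}
Necessity follows from Lemma \ref{lem:lower}. For sufficiency we may assume that neither set is disintegrated. We show that the isomorphisms between tight sets form a back-and-forth system; the empty map is one of them.

Let $f:A\to A'$ be such an isomorphism and let $B\supsetneq A$ be tight. We extend $f$ to $B$, with tight image, by induction on $|B\setminus A|$. Fix star systems $\str{A}$ and $\str{A}'$ on $A$ and $A'$.

\emph{Case 1: some $x\in B$ lies outside $\cl(A)$.} Send $x$ to any $x'\notin\cl(A')$. Both $Ax$ and $A'x'$ are tight by Lemma \ref{lem:tight}(2), and induction applies.

\emph{Case 2: $\alpha_B(F)>\alpha_A(F)$ for some space $F$ spanned by $A\cap F$.} Let $F'=\cl(f(A\cap F))$. Since $\str{A}$ presents $A$, the number $\alpha_A(F)$ is the value of $\alpha$ at the space $A\cap F$ of the finite geometry $A$. Hence
\[
\alpha_{A'}(F')=\alpha_A(F)<\alpha(F)=\alpha(F').
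\]
So the frame used by $\str{A}$ in $F$ extends by some $x\in B\setminus A$, and the frame used by $\str{A}'$ in $F'$ extends by some $x'\notin A'$. Let $b,b'$ be the respective centers. By Lemma \ref{lem:tight}(2), $Ax$ is tight and presented by $\str{A}\sqcup\{bx\}$. Thus
\[
\dm(Xx)=\min\{\dm(X)+1,\dm(Xb)\}\qquad\text{for }X\subseteq A,
\]
and similarly for $A'x'$. As $f(b)$ and $b'$ both span $F'$, we may send $x$ to $x'$ and apply induction.

\emph{Case 3: neither of the above.} Then $\dm(B)=\dm(A)$, and $\str{A}$ extends to a star system on $B$ by adding stars $\Sigma_i$ in spaces not spanned by subsets of $A$. Identify $A$ with $A'$ along $f$, and replace $\str{A}$ by $\str{A}'$. By Observation \ref{obs:change}, the resulting hypergraph still presents $B$. As $D$ and $D'$ have the same invariants, Proposition \ref{prop:realize} embeds $B$ into $G(D')$ over $A'$, taking each $\Sigma_i$ to a star on a frame. The spaces involved remain distinct, so the image is tight by Lemma \ref{lem:tight}(2).
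\end{proof}

We close the section by computing the effect of naming parameters.

\begin{lemma}
\label{lem:localize}
Let $D$ be flat, let $C$ be an independent set of size $p\leq\omega$ over which $D$ has infinite dimension, and let $D_C$ be the expansion by constants for $C$. Then $D_C$ is flat, and for $k\geq2$:
\begin{enumerate}
\item $k\in I(D_C)$ if and only if $k\leq j\leq k+p$ for some $j\in I(D)$.
\item If $\acl(\emptyset)$ is infinite in $D$ and $k\leq j<k+p$ for some $j\in I(D)$, then $\alpha_k(D_C)=\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\cl(Cx_1\dots x_k)$, with the $x_i$ independent over $C$. By Lemma \ref{lem:quotient}, $D_C$ is flat and $\alpha_k(D_C)$ is the sum of $\alpha(E)$ over the spaces $E$ of $G(D)$ with $\cl(EC)=F$. Such spaces exist exactly in the finite dimensions $j$ with $k\leq j\leq k+p$. This gives (1).

For (2), take distinct $c_0,\dots,c_{j-k}\in C$. As $y\neq c_0$ ranges over the infinite line through $x_k$ and $c_0$, the spaces $E=\cl(x_1\dots x_{k-1}\,y\,c_1\dots c_{j-k})$ are distinct $j$-spaces with $\cl(EC)=F$.
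\end{proof}

\section{Opening gaps in a strongly minimal construction}
\label{sec:construction}

The goal of this section is the following.

\begin{theorem}
\label{thm:existence}
For every $I\subseteq\{2,3,\dots\}$ with $2\in I$ there is a flat strongly minimal set $D$, with $\acl(\emptyset)$ infinite, such that $\alpha_k(D)=\infty$ for $k\in I$ and $\alpha_k(D)=0$ for $k\notin I$.
\end{theorem}

It is not enough to take a relation of arity $k+1$ for each $k\in I$. Such a relation also has degenerate instances, of dimension less than $k$, and in the usual construction they fill the gaps of $I$. We will therefore make each degenerate instance the base of a ternary configuration, which takes over its cost. The ternary symbol used depends on the size of a witness to the degeneracy. When degenerate instances converge to a generic one, their configurations disappear in the limit.

\subsection{Sturdy configurations}
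The following is our counterpart of the sturdy structures of \cite{MerSym}.

\begin{definition}
For $k\geq3$ let $c_k=2k(k+1)$ and $N_k=(k+1)(2k+7)c_k$. The configuration $\Gamma^k$ has \emph{base points} $a_0,\dots,a_k$, \emph{inner points} $y_i$ for $i\in\mathbb{Z}/N_k\mathbb{Z}$, and the ordered triples
\[
(y_i,\,y_{i+1},\,a_{i\bmod(k+1)})\quad\text{for all }i,\qquad\qquad (y_0,\,y_{N_k/2},\,a_0).
\]
A \emph{part} $Z$ of $\Gamma^k$ consists of some of its points and some of the triples on those points. Let $\delta(Z)$ be the number of points of $Z$ minus the number of its triples. Let $\chi(Z)$ be the number of inner points of $Z$ minus the number of its triples.
\end{definition}

Note that $\delta(\Gamma^k)=k$, and that each base point lies in at least $(2k+7)c_k$ triples. The first two coordinates of the triples form a graph $\Theta$, which is a cycle with one chord.

\begin{lemma}
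\label{lem:sturdy}
Let $Z$ be a proper part of $\Gamma^k$.
\begin{enumerate}[(Q1)]
\item $\chi(Z)\geq0$, whereas $\chi(\Gamma^k)=-1$.
\item If $Z$ has an inner point, and either omits a base point or has at most $2c_k$ triples, then $\chi(Z)>0$.
\item If $\delta(Z)\leq k$, then $Z$ omits a base point and has fewer than $c_k$ triples.
\item For any triple $\tau$, the inner points can be matched bijectively with the triples other than $\tau$, each point with a triple containing it.
\end{enumerate}
\end{lemma}

\begin{proof}
The part $Z$ determines a proper subgraph of $\Theta$, which has at most one cycle, and $\chi(Z)$ is its number of components minus its number of cycles. This gives (Q1). Every cycle of $\Theta$ involves all base points and more than $2c_k$ triples, which gives (Q2).

If $\delta(Z)\leq k$, then by (Q1) a base point is omitted, and the subgraph is a forest with at most $k$ components. Each component consists of at most two arcs of at most $k+1$ vertices each. This gives (Q3). For (Q4), $\Theta$ minus an edge is connected with exactly one cycle, so it can be oriented with all out-degrees equal to one.
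\end{proof}

\subsection{The amalgamation class}
Fix $I$ as in Theorem \ref{thm:existence}, and assume for now that $I\neq\{2\}$. Fix a sequence $(k(m))_{m<\omega}$ in $I\setminus\{2\}$ taking every value in that set infinitely often.

The language $\str{L}$ has a symbol $R_k$ of arity $k+1$ for each $k\in I\setminus\{2\}$. For each $m<\omega$ it has symbols $T_m$, $S_m$ and $Q_m$, of arities $3$, $k(m)+1$ and $k(m)+1+N_{k(m)}$. Let $\str{L}_m$ consist of all the $R_k$, together with $T_j,S_j,Q_j$ for $j<m$. Relations hold only of tuples of distinct elements, and instances of different symbols are counted separately.

\begin{notation}
An instance $Q_m(a,y)$ is a \emph{decoration} of $a$ of \emph{level} $m$. We view it as a copy of $\Gamma^{k(m)}$ with base $a$, whose triples are instances of $T_m$. When discussing a decoration we write $c$ for its constant $c_{k(m)}$.

For $m\leq\omega$, an \emph{$m$-edge} is either an instance of some $T_j$ with $j<m$, or an instance of some $R_k$ which satisfies no $S_j$ with $j<m$. The hypergraph of $m$-edges gives rise to $\delta_m$ and $\strong_m$. For $m=\omega$ we drop the index, and speak of \emph{edges}, $\delta$, $\strong$, $\dm$ and $\cl$.
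\end{notation}

\begin{definition}
Let $\C$ be the class of $\str{L}$-structures, finite or infinite, which satisfy the following for every $m<\omega$.
\begin{enumerate}[({A}1)]
\item $Q_m(a,y)$ implies $R_{k(m)}(a)$, and implies $T_m$ on each of its triples. $S_m(a)$ holds if and only if $\exists y\,Q_m(a,y)$. No tuple has two decorations, whether of equal or different levels.
\item Distinct decorations of level $m$ share at most $c_{k(m)}$ triples.
\item $\delta_m(X)\geq0$ for all finite $X$.
\item If an instance $a$ of $R_{k(m)}$ is an $m$-edge, then $S_m(a)$ holds if and only if there is a set $W\supseteq a$ with $|W|\leq m$ and $\delta_m(W)<k(m)$.
\end{enumerate}
\end{definition}

For finite $m$, the language $\str{L}_m$ has finitely many symbols of each arity, so $\C$ is an elementary class. Any finitely many edges are $m$-edges for all large $m$, so $\delta\geq0$ in every member of $\C$. Every related tuple is an edge, a decoration, or the base of a decoration.

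\begin{observation}
\label{obs:strong}
If $A\strong M\in\C$ and a decoration is not contained in $A$, then (Q3) applies to its part inside $A$. So $A$ does not contain its base, and contains fewer than $c$ of its triples.
\end{observation}

Decorations may share triples. The next lemma plays the role of the existence of expendable edges in \cite[Section 3.2]{MerSym}. We prove it by a weighted count.

\begin{lemma}
\label{lem:collision}
In a structure from $\C$, every non-empty finite family of decorations has a member with more than $3c$ triples that belong to no other member.
\end{lemma}

\begin{proof}
Suppose not. For a point or triple $z$, let $\nu(z)$ be the number of members containing $z$. The number of points of the union, minus the number of its triples, is
\[
\sum_{\Gamma}\Big(\sum_{v\text{ a point of }\Gamma}\frac1{\nu(v)}-\sum_{\tau\text{ a triple of }\Gamma}\frac1{\nu(\tau)}\Big).
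\]
We show that each summand is negative, contradicting $\delta\geq0$.

Fix a member $\Gamma$, a copy of $\Gamma^k$. Among its shared triples choose $\tau$ with $r=\nu(\tau)\geq2$ least. By (Q4), the inner points and the triples other than $\tau$ together contribute at most $0$. A base point $v$ lies in at least $(2k+4)c$ shared triples of $\Gamma$. Each of these belongs to at least $r-1$ other members, and by (A2) each other member accounts for at most $c$ of them. Hence $\nu(v)\geq(2k+4)(r-1)\geq(k+2)r$. The summand is therefore at most $\frac{k+1}{(k+2)r}-\frac1r<0$.
\end{proof}

\begin{lemma}
\label{lem:count}
Let $A\strong M\in\C$ and $m<\omega$. Let $X\subseteq M\setminus A$ be finite, and let $K$ be a finite set of $m$-edges contained in $AX$ and meeting $X$. Then $|K|\leq|X|$. In particular, $A\strong_m M$.

Suppose $|K|=|X|$, and let $\Gamma_1,\dots,\Gamma_n$ be the decorations of members of $K$. Then their sets of inner points are disjoint from each other and from $AX$. The set $B=AX\Gamma_1\dots\Gamma_n$ satisfies $\delta(B/A)=0$. Its edges not contained in $A$ are exactly the undecorated members of $K$ and the triples of the $\Gamma_i$.
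\end{lemma}

\begin{proof}
Begin with the points of $AX$, the edges in $A$, and the undecorated members of $K$. Add the decorations $\Gamma_i$ of members of $K$ one at a time. The first two may be chosen arbitrarily. By Lemma \ref{lem:collision}, we can order the rest so that each $\Gamma_i$ has more than $3c$ triples outside $\Gamma_3,\dots,\Gamma_{i-1}$.

Each $\Gamma_i$ has level at least $m$, so none of its triples is in $K$. It shares at most $c$ triples with each of $A$, $\Gamma_1$ and $\Gamma_2$, other than itself. So when $\Gamma_i$ is added, the part $Z_i$ already present is proper and contains the base. The predimension over $A$ thus drops by $1+\chi(Z_i)\geq 1$. Since $A\strong M$,
\[
0\leq\delta(B/A)\leq|X|-|K|-\sum_i\chi(Z_i).
\]
This gives $|K|\leq|X|$. If equality holds, then $B$ has no uncounted edges and all $\chi(Z_i)$ vanish. By (Q2), $Z_1$ and $Z_2$ have no inner points. As $\Gamma_1$ and $\Gamma_2$ were arbitrary, the disjointness follows.
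\end{proof}

\begin{corollary}
\label{cor:free}
The class $\C$ is closed under strong substructures, and under free amalgams over a common strong substructure.
\end{corollary}

\begin{proof}
Let $A\strong M\in\C$. By Observation \ref{obs:strong}, $A$ contains the decorations of its tuples. Since $A\strong_m M$, we have $\delta_m(W\cap A)\leq\delta_m(W)$, so a witness in (A4) for a tuple of $A$ can be found in $A$. Thus $A\in\C$.

In the free amalgam of $B_1$ and $B_2$ over $A$, each $B_i$ is strong with respect to every $\delta_m$. This gives (A3), and gives (A4) as before. Observation \ref{obs:strong} gives (A1) and (A2).
\end{proof}

\subsection{The collapse}
We follow Hrushovski's method \cite{Hru} of bounding the number of copies of each minimal extension. Some care is needed, because being an edge is not a first-order condition.

Call $A\strong B$ \emph{primitive} if $B\setminus A$ is finite and non-empty, $\delta(B/A)=0$, and $\delta(Y/A)>0$ whenever $\emptyset\neq Y\subsetneq B\setminus A$. A finite strong extension is a tower of primitive extensions and of extensions by one \emph{isolated} point, meaning a point in no related tuple.

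\begin{definition}
Let $A\strong B$ be a primitive extension of finite members of $\C$. Let $x$ enumerate $B\setminus A$, and let $f$ enumerate the points of $A$ that occur in related tuples meeting $x$. Let $m$ be least such that all these tuples are instances of symbols of $\str{L}_m$. The \emph{pattern} $P$ of the extension records the \emph{level} $m$, and which $\str{L}_m$-relations hold of the tuples from $fx$ that meet $x$.

In any structure, $x'$ is a \emph{copy of $P$ over $f'$} if $f'x'$ has distinct entries and the $\str{L}_m$-relations on tuples from $f'x'$ that meet $x'$ are exactly the recorded ones. The $m$-edges among these tuples are the \emph{links} of the copy.
\end{definition}

Being a copy is expressed by a quantifier-free formula. Every point of $fx$ occurs in a recorded relation. A copy $x$ has $|x|$ links, and if $\emptyset\neq Y\subsetneq x$, then fewer than $|Y|$ of them lie in $fY$. A link of a copy may carry a decoration of level $m$ or higher, which the pattern does not see.

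\begin{definition}
Let $P$ be a pattern of level $m$, and let $f$ be a tuple of distinct elements of $A\in\C$ of the appropriate length. Define $A[P,f]$ as follows. Add to $A$ a new tuple $x$ with just the relations recorded by $P$. Then, for $j=m,m+1,\dots$ in turn, give a decoration of level $j$, with new inner points, to each link for which (A4) demands one in the structure built so far.
\end{definition}

The structure $A[P,f]$ need not belong to $\C$. Note that the inner points added at stage $j$ occur in no $\str{L}_j$-relation. They may thus be omitted from any witness for (A4) at a level up to $j$.

\begin{lemma}
\label{lem:copy}
Let $A\strong M\in\C$ and let $x$ be a copy in $M$ of a pattern $P$ over $f\subseteq A$. Then $x\subseteq A$ or $x\cap A=\emptyset$. In the second case, let $A[x]$ consist of $Ax$ and the decorations of the links. Then $A[x]\strong M$, the extension $A\strong A[x]$ is primitive, and $A[x]\cong A[P,f]$ over $A$.
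\end{lemma}

\begin{proof}
Let $m$ be the level of $P$. If $A$ met $x$ in a non-empty proper subset, more than $|x\setminus A|$ links would meet $x\setminus A$, contradicting $A\strong_m M$. So assume $x\cap A=\emptyset$. Put $B=A[x]$ and let $\Gamma_1,\dots,\Gamma_n$ be the decorations of the links. Lemma \ref{lem:count} lists the edges of $B$ over $A$ and shows that $\delta(B/A)=0$. Hence $B\strong M$ and $B\in\C$.

We check that there are no unexpected decorations. Let $\Gamma\subseteq B$ be a decoration of level $j$ not contained in $A$. By Observation \ref{obs:strong}, its base is not contained in $A$, and each base point lies in a triple not contained in $A$.

If $j<m$, those triples are links, so the base lies in $fx$ and meets $x$. Then $P$ records $S_j$ on the base, and therefore records a decoration of it. By uniqueness, that decoration is $\Gamma$. If $j\geq m$, then $\Gamma$ contains a triple of some $\Gamma_i$. The inner points of $\Gamma_i$ lie on no edges of $B$ except the triples of $\Gamma_i$. As $\Theta$ is connected, all triples of $\Gamma$ belong to $\Gamma_i$, and $\Gamma=\Gamma_i$ by (A2).

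So $B$ arises from $A$ by adding the recorded relations and decorating some links with new inner points. Since $B$ satisfies (A4), induction on the level shows that these are the decorations added in $A[P,f]$.

Finally, suppose $Y\subseteq B\setminus A$ and $\delta(Y/A)=0$. By (Q1), $\delta(Y/A)$ is at least $|Y\cap x|$ minus the number of links in $AY$. So $Y\cap x$ is $\emptyset$ or $x$. In the first case (Q2) gives $Y=\emptyset$. In the second, (Q1) forces $AY$ to contain every $\Gamma_i$.
\end{proof}

\begin{definition}
There are countably many patterns up to isomorphism. Fix a finite-to-one function $\mu$ from their isomorphism types to $\mathbb{N}$, with $\mu(P)\geq|fx|$. Let $\C_\mu$ be the class of structures in $\C$ which, for every $P$, have at most $\mu(P)$ pairwise disjoint copies of $P$ over any one tuple.
\end{definition}

The class $\C_\mu$ is elementary. It is closed under strong substructures and under adding isolated points.

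\begin{lemma}
\label{lem:violation}
Let $M\in\C_\mu$, and let $M\strong M'\in\C$ be primitive. Suppose $x_0,\dots,x_{\mu(P)}$ are disjoint copies of $P$ over $f$ in $M'$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $f\subseteq M$, exactly one copy, say $x_0$, is not contained in $M$, and $M'=M[x_0]$.
\item $f\not\subseteq M$, each $x_i$ meets a related tuple not contained in $M$, and $\mu(P)<4|M'\setminus M|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the level of $P$. If $f\subseteq M$, some copy $x_0$ is not contained in $M$. Lemma \ref{lem:copy} and primitivity give $M'=M[x_0]$. The points outside $Mx_0$ occur in no $\str{L}_m$-relation, so the other copies lie in $M$.

Otherwise, fix a point of $f\setminus M$. For each $i$, it lies in a related tuple inside $fx_i$ that meets $x_i$, and these tuples are distinct. At most $|M'\setminus M|$ instances of the $T_j$ are not contained in $M$. The same bound holds for the $R_k$, because $M\strong_0M'$, and hence for the $S_j$ and for the $Q_j$. This gives (b).
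\end{proof}

\begin{lemma}
\label{lem:amalgam}
Let $A\strong B$ be a primitive extension of finite members of $\C_\mu$, and let $A\strong M\in\C_\mu$. Either the free amalgam $M'$ of $M$ and $B$ over $A$ is in $\C_\mu$, or $B$ embeds strongly into $M$ over $A$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:free}, $M'\in\C$. Also $B\strong M'$, and $M\strong M'$ is primitive. Suppose $M'\notin\C_\mu$, and take $P$, $f$ and the $x_i$ as in Lemma \ref{lem:violation}.

In case (a), each point of $f$ is related to a point of $x_0\subseteq B\setminus A$. So $f\subseteq A$ and $B=A[x_0]$. As $B\in\C_\mu$, some other copy $x_i\subseteq M$ is not contained in $A$. By Lemma \ref{lem:copy}, $A[x_i]\strong M$ is isomorphic to $B$ over $A$.

We show that (b) is impossible. In that case every $x_i$ meets $B$. Let $f^0$ consist of the points of $f$ lying on links. If $f^0x_i\not\subseteq B$, then more than $|x_i\setminus B|$ links of $x_i$ are not contained in $B$. By Lemma \ref{lem:count}, applied over $B$, this happens for at most $|f|$ indices $i$. So $f^0x_i\subseteq B$ for some $i$.

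A point of $f\setminus f^0$ belongs to a decoration recorded by $P$. Observation \ref{obs:strong}, applied in the extension defining $P$, shows that all but fewer than $c$ triples of that decoration are links. For the copy $x_i$ these lie in $B$, so the same observation puts the whole decoration in $B$. Thus $f\subseteq B$. By Lemma \ref{lem:copy} all the copies lie in $B$, contradicting $B\in\C_\mu$.
\end{proof}

Say that $M\in\C_\mu$ is \emph{rich} if, whenever $A\strong M$ and $A\strong B\in\C_\mu$ with $B$ finite, $B$ embeds strongly into $M$ over $A$. By Lemma \ref{lem:amalgam}, the finite members of $\C_\mu$ have the amalgamation property for strong embeddings. The usual chain construction gives a countable rich structure $D\in\C_\mu$.

The next proposition is where we use that different levels have different symbols.

\begin{prop}
\label{prop:rich}
A non-principal ultrapower $D^*=D^{\mathbb{N}}/\str{U}$ is rich.
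\end{prop}

\begin{proof}
We have $D^*\in\C_\mu$. A finite $X\strong D$ satisfies $X\strong_m D$ for all finite $m$. These conditions transfer to $D^*$ and imply $X\strong D^*$. So $D^*$, like $D$, has infinite dimension. An extension of a finite $A\strong D^*$ by an isolated point is therefore realized, by any point outside $\cl(A)$.

Now let $A\strong B\in\C_\mu$ be primitive, with pattern $P$ of level $m$ over $f\subseteq A$. Suppose $B$ does not embed strongly into $D^*$ over $A$. By Lemma \ref{lem:amalgam}, the free amalgam $E$ of $D^*$ and $B$ over $A$ is in $\C_\mu$. Represent $f$ by tuples $f_i$ of distinct elements of $D$, and put $E_i=D[P,f_i]$, with new copy $x$. The size of a decoration depends only on the arity of its base, so $|E_i\setminus D|\leq s$ for some $s$ independent of $i$.

\begin{claim}
The ultraproduct of the $E_i$ is $E$ together with finitely many isolated points. In particular, it lies in $\C_\mu$.
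\end{claim}

\begin{proof}
Before any decorations are added, the ultraproduct is $E$. In $E$ the links are undecorated, so they have no witness for (A4) at any level $j\geq m$. For fixed $j$ this is a first-order condition. Hence, for each $j$ and almost all $i$, no decoration of level at most $j$ is added in $E_i$. So the added inner points satisfy no relation in the ultraproduct, and no new relation holds on $E$.
\end{proof}

\begin{claim}
For almost all $i$, we have $E_i\in\C\setminus\C_\mu$, and $D\strong E_i$ is primitive.
\end{claim}

\begin{proof}
We have $D\strong_jE_i$ for $j\leq m$ because $A\strong_jB$, and then for $m<j\leq\omega$ by (Q1). This gives (A3), and gives (A4) for tuples of $D$. By construction, no tuple has two decorations, and the remaining requirements hold at levels $j\geq m$. The remaining requirements at levels below $m$ are finitely many sentences, which hold for almost all $i$ by Claim 1. For these $i$, $E_i\in\C$, and $E_i=D[x]$ is primitive over $D$ by Lemma \ref{lem:copy}.

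Suppose $E_i\in\C_\mu$. For every finite $A_0\strong D$ containing $f_i$, we then have $A_0[x]\in\C_\mu$. By richness, $D$ contains a copy of $P$ over $f_i$ disjoint from $A_0$. This produces infinitely many disjoint copies, contradicting $D\in\C_\mu$.
\end{proof}

For such $i$, choose a pattern $P_i$ whose bound fails in $E_i$, over a tuple $g_i$.

\begin{claim}
The patterns $P_i$ have only finitely many isomorphism types.
\end{claim}

\begin{proof}
Apply Lemma \ref{lem:violation} to $D\strong E_i$. In case (b), $\mu(P_i)<4s$, which leaves finitely many possibilities.

In case (a), $E_i=D[x_0]$ for a copy $x_0$ of $P_i$, and $D$ contains $\mu(P_i)$ disjoint copies of $P_i$ over $g_i$. Both $f_i$ and $g_i$ enumerate the points of $D$ related to $E_i\setminus D$. So $P_i$ has bounded size, and there are finitely many such patterns of level below $m$.

Suppose the level $m'$ of $P_i$ is at least $m$. The points outside $Dx_0$ occur in no $\str{L}_{m'}$-relation, so $x\subseteq x_0$. As $P_i$ records all $\str{L}_m$-relations on tuples meeting $x$, every copy of $P_i$ over $g_i$ contains a copy of $P$ over $f_i$. Hence $\mu(P_i)\leq\mu(P)$, which again leaves finitely many possibilities.
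\end{proof}

By Claim 3, a single bound fails in almost all $E_i$. It then fails in the ultraproduct, contradicting Claim 1.
\end{proof}

\begin{corollary}
\label{cor:sm}
$D$ is a strongly minimal set, and $\acl=\cl$ in $D$.
\end{corollary}

\begin{proof}
By richness and back-and-forth, isomorphisms between finite strong subsets of $D^*$ are elementary. Let $A\strong D^*$ be finite. A point outside $\cl(A)$ gives a strong extension of $A$ by an isolated point. So all such points have the same type over $A$, and there are infinitely many of them.

A point of $\cl(A)$ lies in a finite tower of primitive extensions of $A$. The conjugates of a primitive extension over its base give copies of its pattern. By Lemma \ref{lem:copy}, these copies are equal as sets or disjoint, so there are finitely many. Hence $\cl(A)=\acl(A)$, and there is a unique non-algebraic $1$-type over $A$. As $D^*$ is $\aleph_0$-saturated, its theory is strongly minimal.

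Independent sets are strong, so passing to a basis gives $\acl=\cl$ on all finite sets. The dimension function of $D^*$ restricts to that of $D$. Finally, $D$ is countable of infinite dimension, hence saturated.
\end{proof}

\subsection{Geometries}
It remains to read off the invariants.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Suppose first that $I\neq\{2\}$, and let $D$ be as above. Its edges present its pregeometry, so $D$ is flat and Lemma \ref{lem:quotient} computes $\alpha_k(D)$.

An instance of $T_m$ has dimension at most $2$. An undecorated instance $a$ of $R_k$ has dimension exactly $k$. Indeed, otherwise $\delta(W)<k$ for some finite $W\supseteq a$. For large $m$ with $k(m)=k$ we would have $|W|\leq m$ and $\delta_m(W)\leq\delta(W)$, so (A4) would decorate $a$. Hence $\alpha_k(D)=0$ for $k\notin I$.

For $k\in I\setminus\{2\}$ and $n>k$, consider the structure on $z_1,\dots,z_n$ whose only relations are $R_k(z_i,\dots,z_{i+k})$ for $i\leq n-k$. Every subset $W$ has $\delta(W)\geq\min(|W|,k)$, so the structure is in $\C$ and has no copy of a pattern over the empty tuple. Each point lies in at most $k+1$ related tuples. So there are at most $k+1\leq\mu(P)$ disjoint copies of any pattern $P$ that occurs, and the structure is in $\C_\mu$. Embedding it strongly in $D$ gives $n-k$ edges spanning one $k$-space. Thus $\alpha_k(D)=\infty$.

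Next, for $n\geq4$, consider $\mathbb{Z}/n\mathbb{Z}$ with the relations $T_0(i,i+1,i+2)$. It has predimension $0$, its non-empty proper subsets have positive predimension, and each point lies in three triples. As before, it belongs to $\C_\mu$. So $\acl(\emptyset)$ is infinite, and $\alpha_2(D)=\infty$ by Corollary \ref{cor:lines}.

For $I=\{2\}$, take Hrushovski's ternary strongly minimal set \cite{Hru}, which is not disintegrated and is presented by edges of size at most three. Name a finite set with infinite algebraic closure, and apply Corollary \ref{cor:lines} and Lemma \ref{lem:localize}.
\end{proof}

Recall that $G_n$ denotes the geometry which Theorems \ref{thm:invariant} and \ref{thm:existence} assign to $I=\{k:2\leq k<n\}$. We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
The geometries of flat strongly minimal sets have exactly $2^{\aleph_0}$ local isomorphism types. Moreover, let $D$ be flat and not disintegrated, and let $n=\sup\{k+1:k\in I(D)\}$.
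\begin{enumerate}
\item If $I(D)$ is finite or has bounded gaps, then $G(D)$ is locally isomorphic to $G_n$. Otherwise it is not locally isomorphic to any $G_m$.
\item If $C$ is an infinite independent set over which $D$ has infinite dimension, then the geometry of $D$ over $C$ is isomorphic to $G_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
There are at most $2^{\aleph_0}$ countable geometries up to isomorphism. For $Z\subseteq\{2,3,\dots\}$, let $D^Z$ be given by Theorem \ref{thm:existence} for $I=\{2\}\cup\{2^j:j\in Z\}$. Let $C$ be independent of finite size $p$. By Lemma \ref{lem:localize}(1), for all large $j$ we have $2^j\in I(D^Z_C)$ if and only if $j\in Z$. So if $G(D^Z)$ and $G(D^{Z'})$ are locally isomorphic, then $Z$ and $Z'$ differ by a finite set. This gives $2^{\aleph_0}$ types.

By Lemma \ref{lem:localize}(1), naming finitely many elements changes neither $n$ nor whether $I(D)$ is infinite with unbounded gaps. No $G_m$ has the latter property, which proves the second half of (1). For the rest we may assume, by Corollary \ref{cor:lines}, that $\acl(\emptyset)$ is infinite.

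Let $C$ be as in (2), or, if $I(D)$ is finite or has bounded gaps, a sufficiently large finite independent set. Lemma \ref{lem:localize} gives $\alpha_k(D_C)=\infty$ for $2\leq k<n$ and $\alpha_k(D_C)=0$ otherwise. By Theorem \ref{thm:invariant}, $G(D_C)\cong G_n$.
\end{proof}

Hrushovski's strongly minimal set of finite arity $n$ is presented by edges of size at most $n$, and contains a single edge on $n$ points as a strong subset. So it has $\max I(D)=n-1$, and its geometry is locally isomorphic to $G_n$. The version with a relation of every arity likewise gives $G_\omega$. This justifies the description of $G_n$ in the introduction.

By Lemma \ref{lem:localize} and Theorem \ref{thm:invariant}, each $G_n$ is isomorphic to all its finite localizations, as in \cite{EF1}. Taking $I$ to be the set of powers $2^j$, $j\geq1$, gives the opposite behavior.

\begin{corollary}
There is a flat strongly minimal set whose localizations at finite sets of different dimensions have non-isomorphic geometries. \qed
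\end{corollary}

\end{document}
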